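\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\title{On Cox rings of weak Fano varieties with log canonical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Nklt}{\operatorname{Nklt}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Eff}{\overline{\operatorname{Eff}}}
\newcommand{\Mov}{\overline{\operatorname{Mov}}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cl}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{basic}[thm]{Basic construction}

\begin{document}

\begin{abstract}
We show that a $\mathbb{Q}$-factorial log canonical weak Fano $3$-fold need not be a Mori dream space, even when its canonical divisor is Cartier and it has only one non-klt point. Its effective and movable cones can be non-polyhedral, it can have infinitely many small modifications, and such $3$-folds of a fixed degree can form an unbounded family. We also determine when the Cox ring is finitely generated. In any dimension, a weak Fano variety with these singularities is ruled over a Calabi--Yau variety, and it is a Mori dream space exactly when a suitable model of that Calabi--Yau variety is one.
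\end{abstract}

\maketitle

\section{Introduction}
All varieties are defined over $\mathbb{C}$. Let us fix the terminology first.

\begin{defi}
A normal projective variety $X$ is a \emph{weak Fano variety} if $-K_X$ is a nef and big $\mathbb{Q}$-Cartier divisor. We write $\Nklt(X)$ for the set of points at which $X$ is not kawamata log terminal (klt), and we abbreviate log canonical to lc.
\end{defi}

\begin{defi}[cf.\ \cite{HK}]
A normal $\mathbb{Q}$-factorial projective variety $X$ is a \emph{Mori dream space} if its class group $\Cl(X)$ and its Cox ring are finitely generated. We denote the pseudo-effective cone of $X$ by $\Eff(X)$ and the closed movable cone by $\Mov(X)$.
\end{defi}

Weak Fano varieties which are $\mathbb{Q}$-factorial and klt have the following finiteness properties, and one may ask which of them survive in the lc case:
\begin{itemize}
\item[(i)] $X$ is a Mori dream space.
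\item[(ii)] $\Eff(X)$ and $\Mov(X)$ are rational polyhedral, and $X$ has only finitely many small $\mathbb{Q}$-factorial modifications.
\item[(iii)] Those $X$ with given dimension, given degree $(-K_X)^{\dim X}$ and given Cartier index of $K_X$ form a bounded family.
\end{itemize}
In the klt case, (i) is proved in \cite{BCHM}, (ii) follows from (i) by \cite{HK}, and (iii) is a special case of \cite{B}. When $X$ is lc and $-K_X$ is ample, every divisor has a good minimal model or a Mori fiber space by \cite{HH}. For weak log Fano \emph{pairs} whose boundary has a component of coefficient one, even the Kleiman--Mori cone need not be polyhedral. This was shown by Gongyo \cite{G}, who adapted a construction of Hacon and M$^{\mathrm c}$Kernan \cite[Theorem A.6]{L}. In the opposite direction, Gongyo proved that the Kleiman--Mori cone is rational polyhedral whenever the non-klt locus has dimension at most one, and that the anti-canonical divisor of every lc weak Fano $3$-fold is semi-ample.

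We show that a single non-klt point on a $3$-fold is enough to destroy all three properties.

\begin{thm}[=Example \ref{eg}]\label{mainA}
There is a sequence $X_1,X_2,\dots$ of $\mathbb{Q}$-factorial lc weak Fano $3$-folds of Picard number three with the following properties.
\begin{itemize}
\item[(a)] $K_{X_n}$ is Cartier, $\Nklt(X_n)$ is one point, and $\Cl(X_n)\simeq\mathbb{Z}^3$.
\item[(b)] Neither $\Eff(X_n)$ nor $\Mov(X_n)$ is polyhedral. In particular, the Cox ring of $X_n$ is not finitely generated.
\item[(c)] The $X_n$ are isomorphic to each other in codimension one and have the same degree, but they do not belong to a bounded family.
\end{itemize}
\end{thm}

For singularities as in (a), we can say exactly when this failure occurs.

\begin{thm}[=Theorem \ref{cox}]\label{mainB}
Let $X$ be a $\mathbb{Q}$-factorial lc weak Fano variety of dimension $d$. Suppose that $K_X$ is Cartier and that $\Nklt(X)$ is finite and non-empty. Then there is a $\mathbb{Q}$-factorial projective variety $V$ with canonical singularities, $K_V\sim0$ and $H^1(V,\cO_V)=0$ such that
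\begin{itemize}
\item[(a)] $X$ is birational to $V\times\mathbb{P}^1$,
\item[(b)] $\Eff(V)$ is a rational linear section of $\Eff(X)$, and
\item[(c)] $X$ is a Mori dream space if and only if $V$ is a Mori dream space.
\end{itemize}
\end{thm}

\begin{thm}[=Corollary \ref{three}]\label{mainC}
In Theorem \ref{mainB}, let $d=3$. Then $V$ is a K3 surface with at most Du Val singularities, and $|-2K_X|$ is base point free. Moreover, the following are equivalent: $X$ is a Mori dream space; $\Eff(X)$ is rational polyhedral; $\Eff(V)$ is rational polyhedral.
\end{thm}

We do not obtain such a criterion when $K_X$ is not Cartier or when $\dim\Nklt(X)>0$.

Here is a sketch of the proof of Theorem \ref{mainB}. By the vanishing theorem, sections of $-K_X$ lift from the non-klt locus. Hence that locus is one point, and some anti-canonical divisor $S$ avoids it. On a suitable model $Y$ over the anti-canonical model of $X$, the divisor $E$ lying over the point is disjoint from $S$, and there is an extremal ray which is positive on both. The connectedness theorem forces its contraction to be a $\mathbb{P}^1$-bundle with sections $E$ and $S$ (Section \ref{model}). The divisors which $X$ extracts from this bundle turn out to be monomial valuations. Thus every space of sections on $X$ splits into spaces of sections on the base, in a piecewise linear way (Section \ref{coxsec}). In Section \ref{examples} we go in the other direction. We start from a $\mathbb{P}^1$-bundle over a K3 surface, flop curves out of the negative section until its Picard number is one, and then contract it.

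For Fano $3$-folds, the structure theorem of Section \ref{model} is due to Ishii \cite{I}, and the idea of contracting an extremal ray which is positive on $E$ is hers. The computation in Section \ref{coxsec} is of the kind used for varieties with a torus action in \cite{HS}.

Notation and terminology not explained here follow \cite{KoM}.

\section{Preliminaries and Lemmas}
We collect the results which are used in the proofs.

\begin{thm}[Dlt blow-up, {\cite[Section 10]{F}}]\label{dlt}
Let $X$ be an lc projective variety. Then there is a projective birational morphism $\pi:Y\to X$ such that $Y$ is $\mathbb{Q}$-factorial, $(Y,E)$ is dlt and $K_Y+E=\pi^*K_X$, where $E$ is the sum of all $\pi$-exceptional prime divisors.
\end{thm}

\begin{thm}[Connectedness theorem, {\cite[Theorem 17.4]{K+}}]\label{conn}
Let $g:Y\to W$ be a projective birational morphism of normal varieties, and let $B$ be an effective $\mathbb{Q}$-divisor such that $-(K_Y+B)$ is $\mathbb{Q}$-Cartier and $g$-nef. Then the non-klt locus of $(Y,B)$ meets each fiber of $g$ in a connected set.
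\end{thm}

The next statement is due to Fukuda; see \cite[Section 2]{G}, where it is applied to weak Fano varieties in the same way as below.

\begin{prop}\label{bpf}
Let $(Y,E)$ be a projective dlt pair with $E$ reduced, and let $L$ be a nef Cartier divisor such that $L-(K_Y+E)$ is nef and big. If the base locus of $|mL|$ is disjoint from $E$ for all $m\gg0$, then $|mL|$ is base point free for all $m\gg0$.
\end{prop}

\begin{lem}\label{point}
Let $X$ be an lc weak Fano variety such that $K_X$ is Cartier and $\Nklt(X)$ is finite and non-empty. Then $\Nklt(X)$ is one point and $H^1(X,\cO_X)=0$. Moreover, there is a birational morphism $\varphi:X\to X'$ onto a normal projective variety such that
\begin{itemize}
\item[(i)] $-K_{X'}$ is an ample Cartier divisor and $K_X=\varphi^*K_{X'}$,
\item[(ii)] $\Nklt(X')$ is one point $x'$, and
\item[(iii)] some member $S'\in|-K_{X'}|$ does not pass through $x'$.
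\end{itemize}
\end{lem}

\begin{proof}
Since $X$ is lc, its multiplier ideal $\mathcal{J}$ is the ideal of the reduced finite set $\Nklt(X)$. The Nadel vanishing theorem gives
\[
H^1(X,\mathcal{J}\otimes\cO_X(-mK_X))=0\qquad(m\geq0).
\]
Take $m=0$. Then the constants surject onto the functions on $\Nklt(X)$, so this set is one point $x$. We also get $H^1(X,\cO_X)=0$. Taking $m=1$, we find $S\in|-K_X|$ with $x\notin\Supp S$.

By Proposition \ref{bpf}, applied on a dlt blow-up, $|-mK_X|$ is base point free for all $m\gg0$. Let $\varphi$ be the associated contraction. Two consecutive multiples of $-K_X$ descend to Cartier divisors on $X'$, which gives (i). Since $\varphi$ is crepant, (ii) holds with $x'=\varphi(x)$. Finally $S=\varphi^*S'$ for some $S'\in|-K_{X'}|$, and $S'$ avoids $x'$.
\end{proof}

For a homomorphism $D$ from $\mathbb{Z}^r$ to the group of Weil divisors on $X$ and a rational polyhedral cone $\sigma\subset\mathbb{R}^r$, we put
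\[
R(X,D,\sigma)=\bigoplus_{m\in\sigma\cap\mathbb{Z}^r}H^0(X,D(m)).
\]
The following is a standard consequence of the behavior of finite generation under change of grading and passage to Veronese subalgebras (see \cite[Chapter 1]{ADHL}).

\begin{lem}\label{multi}
Let $X$ be a normal $\mathbb{Q}$-factorial projective variety with $\Cl(X)$ finitely generated. Then $X$ is a Mori dream space if and only if $R(X,D,\mathbb{R}^r)$ is finitely generated for all $r$ and $D$. In that case every $R(X,D,\sigma)$ is finitely generated.
\end{lem}

\begin{lem}\label{crepant}
Let $Y$ be a smooth variety, $E\subset Y$ a smooth divisor, and $F$ a prime divisor which is exceptional over $Y$. Then $a(F,Y,E)\geq0$. If equality holds, then the center of $F$ is a prime divisor $\Gamma$ of $E$. In that case, over the generic point of $\Gamma$, the divisor $F$ is obtained by blowing up $\Gamma$ and then, a finite number of times, the intersection of the last exceptional divisor with the strict transform of $E$.
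\end{lem}

\begin{proof}
By \cite[Lemma 2.45]{KoM}, we reach $F$ by successively blowing up its center, working each time near the generic point of that center. The strict transform of $E$ stays smooth. Blowing up a center of codimension $c\geq2$ along which it has multiplicity $e\in\{0,1\}$ produces a divisor of discrepancy $c-1-e\geq0$ with respect to the current smooth pair. The number $a(F,Y,E)$ is a linear combination of these discrepancies with positive coefficients. Hence it is non-negative, and it vanishes only if $c=2$ and $e=1$ at every step. In that case the strict transform of $E$ maps isomorphically onto $E$ near the generic point of $\Gamma$, so every center is the copy of $\Gamma$ in it.
\end{proof}

\section{On anti-canonical models of weak Fano varieties}\label{model}
The purpose of this section is to show that the variety $X'$ of Lemma \ref{point} is a contraction of a $\mathbb{P}^1$-bundle over a Calabi--Yau variety.

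\begin{thm}\label{bundle}
Let $X'$, $x'$ and $S'$ be as in Lemma \ref{point}. Then there are
\begin{itemize}
\item[(i)] a $\mathbb{Q}$-factorial projective variety $W$ with canonical singularities and $K_W\sim0$, and a nef and big Cartier divisor $H$ on $W$,
\item[(ii)] a $\mathbb{P}^1$-bundle $g:Y\to W$ with disjoint sections $E$ and $S$ such that $S\sim E+g^*H$, and
\item[(iii)] a birational morphism $\pi:Y\to X'$ whose only exceptional divisor is $E$, such that $K_Y+E=\pi^*K_{X'}$ and $S=\pi^*S'$.
\end{itemize}
\end{thm}

\begin{proof}
Take a dlt blow-up $Y_1\to X'$. The variety $Y_1$ is $\mathbb{Q}$-factorial and klt, so by \cite{BCHM} a $K_{Y_1}$-minimal model program over $X'$ ends with a model $\pi:Y\to X'$ on which $K_Y$ is $\pi$-nef. Here $Y$ is $\mathbb{Q}$-factorial and klt, and $K_Y+E=\pi^*K_{X'}$, where $E$ is the sum of the $\pi$-exceptional prime divisors. We have $E\neq0$ because $X'$ is not klt, and $\pi(E)=\{x'\}$. The divisor $-E$ is $\pi$-nef. Put $S=\pi^*S'$. It is an effective nef Cartier divisor disjoint from $E$, and
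\begin{equation}\label{cy}
K_Y+E+S\sim0.
\end{equation}

\begin{cl}\label{ray}
There is an extremal ray $R$ of $\overline{NE}(Y)$ with $E\cdot R>0$ and $S\cdot R>0$.
\end{cl}

\begin{proof}[Proof of Claim \ref{ray}]
By the cone theorem for the lc pair $(Y,E)$ (\cite{A}, \cite{F}),
\[
\overline{NE}(Y)=\overline{NE}(Y)_{S=0}+\sum R_j,
\]
where the $R_j$ are extremal rays with $S\cdot R_j>0$. If $A$ is $\pi$-ample, then $A+mS$ is ample for $m\gg0$, so $A$ is non-negative on $\overline{NE}(Y)_{S=0}$. Passing to the limit, the same holds for $-E$. Since $E$ is positive on some curve, it is positive on some $R_j$.
\end{proof}

By \eqref{cy}, the ray $R$ is $K_Y$-negative. Let $g:Y\to W$ be its contraction. Every contracted curve meets both $E$ and $S$, and therefore lies in neither. Thus $g$ is finite on $E$ and on $\Supp S$. As $S$ is $g$-ample, all fibers of $g$ have dimension at most one.

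The non-klt locus of $(Y,E+S)$ is the disjoint union of $E$ and $\Supp S$. Its intersection with a one-dimensional fiber is disconnected, so $g$ is not birational by \eqref{cy} and Theorem \ref{conn}. Hence a general fiber $C$ is a smooth rational curve in the smooth locus of $Y$. From $(E+S)\cdot C=2$ we get $E\cdot C=S\cdot C=1$. Every component of $E$ or $S$ is finite over $W$ and so dominates $W$. It follows that $E$ and $S$ are prime divisors. They are finite and birational over the normal variety $W$, and hence they are sections of $g$.

Let $H$ be a divisor on $W$ corresponding to $\cO_S(S)$. It is nef and big, because $S$ is not $\pi$-exceptional. The Kawamata--Viehweg vanishing theorem gives $R^1g_*\cO_Y=0$, so we have an exact sequence
\[
0\to\cO_W\to g_*\cO_Y(S)\to\cO_W(H)\to0.
\]
Thus $g_*\cO_Y(S)$ is locally free of rank two and generates $\cO_Y(S)$. The induced morphism $Y\to\mathbb{P}_W(g_*\cO_Y(S))$ is finite and birational, so it is an isomorphism. The divisor $S-E$ has degree zero on the fibers and restricts to $H$ on $S$, whence $S\sim E+g^*H$.

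Since $Y$ is $\mathbb{Q}$-factorial and klt, so is $W$. Restricting \eqref{cy} to $S$ gives $K_W\sim0$. In particular, $W$ has canonical singularities.
\end{proof}

\section{On Cox rings of weak Fano varieties}\label{coxsec}
We now prove Theorems \ref{mainB} and \ref{mainC}. Let $X$ be as in Lemma \ref{point}, and keep the notation of Theorem \ref{bundle}. Choose a rational function $t$ on $Y$ with
\[
\operatorname{div}(t)=E+g^*H-S.
\]
Then $\mathbb{C}(X)=\mathbb{C}(W)(t)$. We call a prime divisor over $Y$ \emph{horizontal} if it is a divisor on $Y$ which dominates $W$.

Fix a resolution $\mu:\widetilde W\to W$. For a prime divisor $\Gamma$ on $\widetilde W$ and an integer $j\geq0$, let $F_{\Gamma,j}$ be the prime divisor over $Y$ whose valuation is
\begin{equation}\label{val}
\sum_i f_it^i\longmapsto\min_i\bigl\{\ord_\Gamma f_i+i(\ord_\Gamma\mu^*H+j)\bigr\}\qquad(f_i\in\mathbb{C}(W)).
\end{equation}

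\begin{lem}\label{divisors}
The horizontal divisors which appear on $X$ are exactly those different from $E$. Every other prime divisor of $X$ is of the form $F_{\Gamma,j}$ with $a(\Gamma,W)=0$. If $\Gamma$ is not $\mu$-exceptional, then $F_{\Gamma,0}$ appears on $X$.
\end{lem}

\begin{proof}
Every prime divisor of $Y$ other than $E$ appears on $X'$, hence on $X$. The divisor $E$ does not appear on $X$, since its discrepancy is $-1$ and $\varphi$ is crepant. This proves the first and the last assertions.

Let $\tilde g:\widetilde Y\to\widetilde W$ and $\widetilde E$ be obtained from $g$ and $E$ by base change. Write $K_{\widetilde W}=\mu^*K_W+B$, where $B\geq0$. For a prime divisor $F$ of $X$ we have
\[
0=a(F,X')=a(F,Y,E)=a(F,\widetilde Y,\widetilde E)+\ord_F\tilde g^*B.
\]
Since $F\neq E$, both terms on the right are non-negative by Lemma \ref{crepant}. So both vanish. Suppose that $F$ is not horizontal. If $F$ is a divisor on $\widetilde Y$, then $F=\tilde g^*\Gamma=F_{\Gamma,0}$ for some $\Gamma$. Otherwise $F$ is obtained by $j\geq1$ blow-ups as in Lemma \ref{crepant}, starting from a prime divisor $\Gamma$ of $\widetilde E\simeq\widetilde W$. This is the monomial valuation with weight $1$ on $\tilde g^*\Gamma$ and weight $j$ on $\widetilde E$, which is $F_{\Gamma,j}$. In both cases $a(\Gamma,W)=\ord_\Gamma B=\ord_F\tilde g^*B=0$.
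\end{proof}

\begin{defi}\label{defV}
Let $J(\Gamma)$ be the set of $j\geq0$ for which $F_{\Gamma,j}$ appears on $X$. Since $\varphi$ contracts only finitely many divisors, each $J(\Gamma)$ is finite, and $J(\Gamma)=\{0\}$ for all but finitely many $\Gamma$.

By Lemma \ref{divisors} and \cite[Corollary 1.4.3]{BCHM}, there is a projective birational morphism $V\to W$ from a $\mathbb{Q}$-factorial variety which extracts exactly the $\mu$-exceptional $\Gamma$ with $J(\Gamma)\neq\emptyset$. It is crepant, so $V$ has canonical singularities and $K_V\sim0$. The prime divisors of $V$ are precisely the $\Gamma$ with $J(\Gamma)\neq\emptyset$. We denote the pull-back of $H$ to $V$ by $H$ again.
\end{defi}

\begin{lem}\label{split}
Every Weil divisor on $X$ is linearly equivalent to one of the form
\begin{equation}\label{form}
D=aS+\sum_{\Gamma}\sum_{j\in J(\Gamma)}c_{\Gamma,j}F_{\Gamma,j}.
\end{equation}
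For such $D$, we have
\[
H^0(X,D)=\bigoplus_{i\in\mathbb{Z},\ i\leq a}H^0(V,D_i)\,t^i,\qquad
D_i=iH+\sum_\Gamma\min_{j\in J(\Gamma)}(c_{\Gamma,j}+ij)\,\Gamma.
\]
\end{lem}

\begin{proof}
A horizontal divisor other than $E$ and $S$ corresponds to an irreducible polynomial in $\mathbb{C}(V)[t]$. Subtracting the divisors of such polynomials gives the first assertion.

A rational function satisfies the conditions imposed by $D$ along the horizontal divisors of $X$ if and only if it is a Laurent polynomial $\sum f_it^i$ of degree at most $a$. Negative powers are allowed because $E$ does not appear on $X$. By \eqref{val}, the condition along $F_{\Gamma,j}$ is that
\[
\ord_\Gamma f_i+i\ord_\Gamma H+ij+c_{\Gamma,j}\geq0
\]
for every $i$. This holds for all $\Gamma$ and all $j\in J(\Gamma)$ exactly when $f_i\in H^0(V,D_i)$ for every $i$.
\end{proof}

For a Weil divisor $M=\sum m_\Gamma\Gamma$ on $V$, we put
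\[
p^*M=\sum_\Gamma m_\Gamma\sum_{j\in J(\Gamma)}F_{\Gamma,j}.
\]
Let $N=\sum_\Gamma(\max J(\Gamma))\,\Gamma$, which is an effective divisor on $V$. Lemma \ref{split} gives
\begin{equation}\label{pull}
H^0(X,p^*M)=\bigoplus_{i\geq0}H^0\bigl(V,M-i(H+N)\bigr)\,t^{-i}.
\end{equation}

\begin{thm}\label{cox}
Let $X$ be a $\mathbb{Q}$-factorial lc weak Fano variety of dimension $d$ such that $K_X$ is Cartier and $\Nklt(X)$ is finite and non-empty. Let $V$ be as in Definition \ref{defV}. Then $H^1(V,\cO_V)=0$, and the following hold.
\begin{itemize}
\item[(a)] $X$ is birational to $V\times\mathbb{P}^1$.
\item[(b)] The map $p^*$ induces an injection $N^1(V)\to N^1(X)$, and $\Eff(V)$ is the inverse image of $\Eff(X)$.
\item[(c)] $X$ is a Mori dream space if and only if $V$ is a Mori dream space.
\end{itemize}
\end{thm}

\begin{proof}
Assertion (a) holds because $\mathbb{C}(X)=\mathbb{C}(V)(t)$.

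For $f\in\mathbb{C}(V)^*$, we have $\operatorname{div}_X(f)=p^*\operatorname{div}_V(f)$ by \eqref{val}. Conversely, a rational function with no zero or pole along the horizontal divisors of $X$ lies in $\mathbb{C}(V)$. Hence $p^*$ induces an injection $\Cl(V)\to\Cl(X)$. Since $X$ is $\mathbb{Q}$-factorial and $H^1(X,\cO_X)=0$, the group $\Cl(X)$ has finite rank. So $\Cl(V)$ has finite rank, and the abelian variety $\operatorname{Pic}^0(V)$ is trivial. Thus $H^1(V,\cO_V)=0$. As $V$ has rational singularities, the smooth projective models of $V$, and by (a) those of $X$, have irregularity zero. Therefore $\Cl(V)$ and $\Cl(X)$ are finitely generated, and after tensoring with $\mathbb{R}$ they become $N^1(V)$ and $N^1(X)$.

We prove (b). Suppose that $M$ is big. Then $M-\varepsilon(H+N)$ is big for all small $\varepsilon\geq0$, so $h^0(X,mp^*M)$ grows like $m^d$ by \eqref{pull}. Suppose that $M$ is not big. Since $H+N$ is big, all terms with $i>0$ in \eqref{pull} vanish for every positive multiple of $M$, so $h^0(X,mp^*M)=O(m^{d-1})$. Hence $M$ is big if and only if $p^*M$ is big. In particular, the image of $p^*$ meets the interior of $\Eff(X)$. Taking closures, we get (b).

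We prove (c) by means of Lemma \ref{multi}. Assume that $X$ is a Mori dream space, and let $M$ be a homomorphism from $\mathbb{Z}^r$ to the group of Weil divisors on $V$. By \eqref{pull}, the finitely generated ring $R(X,p^*M,\mathbb{R}^r)$ is non-negatively graded by the powers of $t^{-1}$. Its part of degree zero is $R(V,M,\mathbb{R}^r)$. This part is a quotient ring, so it is finitely generated.

Conversely, assume that $V$ is a Mori dream space. Let $D$ be a homomorphism from $\mathbb{Z}^r$ to the group of Weil divisors on $X$. We may assume that each $D(m)$ has the form \eqref{form}, with coefficients $a(m)$ and $c_{\Gamma,j}(m)$ linear in $m$. By Lemma \ref{split},
\[
R(X,D,\mathbb{R}^r)=\bigoplus_{(m,i)\in\mathbb{Z}^{r+1},\ i\leq a(m)}H^0\bigl(V,D(m)_i\bigr)\,t^i.
\]
Only finitely many of the sets $J(\Gamma)$ have more than one element. So the half-space $\{i\leq a(m)\}$ is a finite union of rational polyhedral cones $\sigma$ on each of which, for every $\Gamma$, one fixed $j$ attains the minimum in the definition of $D(m)_i$. On such a cone, $(m,i)\mapsto D(m)_i$ is the restriction of a homomorphism. By Lemma \ref{multi}, the terms indexed by $\sigma$ form a finitely generated subring. These finitely many subrings span $R(X,D,\mathbb{R}^r)$, which is therefore finitely generated.
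\end{proof}

\begin{cor}\label{three}
In Theorem \ref{cox}, let $d=3$. Then $V$ is a K3 surface with at most Du Val singularities, and $|-2K_X|$ is base point free. Moreover, the following are equivalent:
\begin{itemize}
\item[(1)] $X$ is a Mori dream space.
\item[(2)] $\Eff(X)$ is rational polyhedral.
\item[(3)] $\Eff(V)$ is rational polyhedral.
\end{itemize}
\end{cor}

\begin{proof}
The surfaces $V$ and $W$ have canonical singularities, trivial canonical divisor and irregularity zero. So their minimal resolution is a K3 surface. By \cite{SD}, nef divisors on them are semi-ample, and $|2H|$ is base point free. Since $2S\sim2E+g^*(2H)$ and $S\cap E=\emptyset$, the system $|2S|$ is base point free on $Y$. Hence so are $|-2K_{X'}|$ and $|-2K_X|$.

By \cite{HK}, (1) implies (2), and by Theorem \ref{cox}(b), (2) implies (3). Assume (3). By duality, the nef cone of $V$ is generated by finitely many divisors, and these are semi-ample. On a surface the nef cone is the closed movable cone, so $V$ is a Mori dream space by \cite{HK} (cf.\ \cite{AHL}). Now Theorem \ref{cox}(c) gives (1).
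\end{proof}

\section{Examples}\label{examples}
It remains to show that the conditions of Corollary \ref{three} can fail. The cone over a K3 surface of Picard number greater than one is not $\mathbb{Q}$-factorial, so we need small $\mathbb{Q}$-factorializations of it on which the non-klt locus is still a point.

\begin{basic}\label{basic}
Let $V$ be a smooth projective K3 surface and $H$ an ample divisor on $V$. Let $g:Y\to V$ be the $\mathbb{P}^1$-bundle with disjoint sections $E$ and $S$ such that $S\sim E+g^*H$. Then $-(K_Y+E)\sim S$ is semi-ample, and it defines the contraction $\pi:Y\to X'$ of $E$ to a point. The divisor $-K_{X'}$ is ample and Cartier, $K_Y+E=\pi^*K_{X'}$, and $(-K_{X'})^3=H^2$. The variety $X'$ is lc, and $E$ is the only divisor over it with discrepancy $-1$.

Suppose that $V\to T$ is the contraction of some disjoint $(-2)$-curves onto a projective surface $T$ of Picard number one. Let $A$ be the pull-back of an ample divisor on $T$. The semi-ample divisor $S+g^*A$ defines a small contraction $Y\to Z$ over $X'$. It contracts exactly the copies in $E$ of these $(-2)$-curves.

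Let $\Gamma\subset E$ be one of them and put $h=H\cdot\Gamma$. A small analytic neighborhood of a $(-2)$-curve in a surface is isomorphic to a neighborhood of the zero section of $\cO_{\mathbb{P}^1}(-2)$, and a line bundle on it is determined by its degree. Since $Y\setminus S$ is the total space of $\cO_V(-H)$, the germ of $Y$ along $\Gamma$ is the germ of $\cO_{\mathbb{P}^1}(-2)\oplus\cO_{\mathbb{P}^1}(-h)$ along the zero section. This total space is
\[
\{(x_0,x_1,y,z)\in\mathbb{C}^4\mid(x_0,x_1)\neq(0,0)\}/\mathbb{C}^*,
\]
where the weights are $(1,1,-2,-h)$ and $E=\{z=0\}$. The other quotient
\begin{equation}\label{flop}
\{(x_0,x_1,y,z)\in\mathbb{C}^4\mid(y,z)\neq(0,0)\}/\mathbb{C}^*
\end{equation}
is a small modification of the same singularity, on which $\{z=0\}$ is relatively ample.

Let $E_Z$ be the image of $E$ in $Z$. Finite generation can be checked on analytic germs, so $\bigoplus_{m\geq0}\cO_Z(mE_Z)$ is a finitely generated $\cO_Z$-algebra. Its relative Proj is a projective variety $Y^+$, which is described by \eqref{flop} over the image of each $\Gamma$. Thus $Y^+$ has quotient singularities, and so it is $\mathbb{Q}$-factorial and klt. In \eqref{flop} we have $\{z=0\}\simeq\mathbb{C}^2/\{\pm1\}$, so the strict transform $E^+$ of $E$ is isomorphic to $T$. The divisor $K_{Y^+}+E^+$ is the pull-back of $K_{X'}$, and $(Y^+,E^+)$ is plt.
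\end{basic}

\begin{prop}\label{contract}
In Basic construction \ref{basic}, there is a birational morphism $Y^+\to X$ onto a normal projective variety which contracts $E^+$ to a point and is an isomorphism elsewhere. The variety $X$ has the following properties.
\begin{itemize}
\item[(i)] $X$ is a small $\mathbb{Q}$-factorialization of $X'$. In particular, it is an lc weak Fano $3$-fold with $K_X$ Cartier and $(-K_X)^3=H^2$. The set $\Nklt(X)$ is one point.
\item[(ii)] For each curve $\Gamma$ contracted by $V\to T$, the variety $X$ has a point of embedding dimension at least $H\cdot\Gamma+1$.
\item[(iii)] There is an isomorphism $\operatorname{Pic}(V)\simeq\Cl(X)$ which identifies $\Eff(V)$ with $\Eff(X)$ and the nef cone of $V$ with $\Mov(X)$.
\end{itemize}
\end{prop}

\begin{proof}
If $C$ is a curve on $E^+\simeq T$ avoiding the singular points, then $E^+\cdot C=-H\cdot C<0$. Since $T$ has Picard number one, for each $\mathbb{Q}$-divisor $D$ on $Y^+$ there is a unique $\lambda\in\mathbb{Q}$ such that $D^\natural=D+\lambda E^+$ is numerically trivial on $E^+$.

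Let $D$ be ample. Then $\lambda>0$, so $D^\natural$ is nef and has degree zero exactly on the curves in $E^+$. For sufficiently divisible $m>0$, the Cartier divisor $L=mD^\natural$ is trivial on $E^+$, because $H^1(T,\cO_T)=0$. Since $L-(K_{Y^+}+E^+)$ is nef and big, the Kawamata--Viehweg vanishing theorem gives $H^1(Y^+,L-E^+)=0$. Hence $L$ has a section which vanishes nowhere on $E^+$. By Proposition \ref{bpf}, $D^\natural$ is semi-ample.

The resulting contraction $Y^+\to X$ has the required form, and it does not depend on $D$. Every $\mathbb{Q}$-divisor $D$ on $Y^+$ is a difference of ample ones, so $D^\natural$ is always the pull-back of a $\mathbb{Q}$-Cartier divisor on $X$. Therefore $X$ is $\mathbb{Q}$-factorial. The morphism $Y^+\to X'$ factors through $X$, and $X\to X'$ contracts no divisor. The set $\Nklt(X)$ is the center of $E$, which is a point. This proves (i).

The point $x_0=x_1=y=0$ of \eqref{flop} does not lie on $E^+$. It is a cyclic quotient singularity of type $\frac1h(1,1,-2)$. The $h+1$ monomials $x_0^ix_1^{h-i}$ are among the minimal generators of its ring of invariants. This proves (ii).

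The variety $X$ is isomorphic in codimension one to $Y\setminus E$, so pull-back gives an isomorphism $p^*:\operatorname{Pic}(V)\to\Cl(X)$. As in \eqref{pull}, now with $N=0$,
\[
H^0(X,p^*M)=\bigoplus_{i\geq0}H^0(V,M-iH)\,t^{-i}.
\]
Hence $p^*M$ is $\mathbb{Q}$-effective if and only if $M$ is. If $M$ is very ample, then $|p^*M|$ has no fixed component. Conversely, suppose that $|p^*M|$ has no fixed component, and let $C$ be a curve on $V$. For some $i\geq0$, there is a section of $M-iH$ which does not vanish identically on $C$. Thus $M\cdot C\geq iH\cdot C\geq0$. This proves (iii).
\end{proof}

\begin{eg}\label{eg}
We construct the sequence of Theorem \ref{mainA}. Let $T\subset\mathbb{P}^3$ be a very general quartic surface with two nodes. It has Picard number one. Let $V$ be its minimal resolution, $A$ the pull-back of the hyperplane class, and $\Gamma_0,\Gamma_1$ the two exceptional curves. Put $F=A-\Gamma_0-\Gamma_1$, the class of the pencil of plane sections through the nodes.

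The projections from the nodes have degree two. Their covering involutions are automorphisms $\alpha_0,\alpha_1$ of $V$. The involution $\alpha_0$ fixes $A-\Gamma_0$ and $\Gamma_1$, hence also $F$. The image of $\Gamma_0$ in the plane is a conic whose pull-back is $\Gamma_0+\alpha_0(\Gamma_0)$. The same holds for $\alpha_1$ with the indices exchanged. Therefore
\[
\alpha_0(\Gamma_0)\sim2F+2\Gamma_1-\Gamma_0,\qquad\alpha_1(\Gamma_1)\sim2F+2\Gamma_0-\Gamma_1.
\]
For $n\in\mathbb{Z}$, put
\[
\gamma_n=(1-n)\Gamma_0+n\Gamma_1+n(n-1)F.
\]
The formulas above give $\alpha_0(\gamma_n)=\gamma_{2-n}$ and $\alpha_1(\gamma_n)=\gamma_{-n}$. So each pair $\{\gamma_n,\gamma_{n+1}\}$ is the image of $\{\gamma_0,\gamma_1\}$ under an automorphism of $V$. Consequently $\gamma_n$ is the class of a $(-2)$-curve $\Gamma_n$, the curves $\Gamma_n$ and $\Gamma_{n+1}$ are disjoint, and contracting them gives a surface isomorphic to $T$.

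Fix an ample divisor $H$ on $V$. Let $X_n$ be the $3$-fold given by Proposition \ref{contract} for the contraction of $\Gamma_n$ and $\Gamma_{n+1}$. Then (a) of Theorem \ref{mainA} holds by Proposition \ref{contract}(i) and (iii).

The curves $\Gamma_n$ span infinitely many extremal rays of $\Eff(V)$. Hence neither $\Eff(V)$ nor its dual, the nef cone of $V$, is polyhedral. So (b) holds by Proposition \ref{contract}(iii).

All the $X_n$ are small $\mathbb{Q}$-factorializations of the same variety $X'$, and they have degree $H^2$. Since $H\cdot F>0$, the number $H\cdot\Gamma_n$ tends to infinity with $n$. By Proposition \ref{contract}(ii), the embedding dimensions of the points of the $X_n$ are unbounded. They would be bounded in a bounded family, so (c) holds.
\end{eg}

\begin{rem}
The Kleiman--Mori cone of each $X_n$ is rational polyhedral by \cite{G}. Thus $\Mov(X_1)$ contains infinitely many rational polyhedral chambers, namely the nef cones of the $X_n$, and $-K_{X_1}$ lies in all of them. The products $X_n\times\mathbb{P}^{d-3}$ show that properties (i)--(iii) of the introduction fail for lc weak Fano varieties in every dimension $d\geq3$.
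\end{rem}

\end{document}
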